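\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\Kring}[1]{K_0(\mbox{f.}{#1}\,\mbox{-sets})}

\title{A short proof of the equivariant Saito duality for invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Ebeling and Gusein-Zade that
transposing an invertible polynomial changes its reduced equivariant zeta
function, up to sign, into the Saito dual one. One linear substitution in
logarithmic coordinates describes both the orbit spaces and the isotropy
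groups involved. The proof needs neither the Varchenko formula nor the order
of any group. The polynomial may have non-isolated critical points.
\end{abstract}

\section*{Introduction}
K.~Saito \cite{Saito} observed that Arnold's strange duality is reflected in
a duality of monodromy zeta functions. W.~Ebeling and S.~M.~Gusein-Zade
\cite{EG} extended the latter to the Burnside rings of finite abelian groups.
Their main theorem says that this extension relates the reduced equivariant
zeta functions of an invertible polynomial and of its Berglund--H\"ubsch
transpose \cite{BH1}.

The proof in \cite{EG} cuts the Milnor fibre into its intersections with the
coordinate tori. The Euler characteristics of the pieces are taken from
Varchenko's formula in terms of Newton diagrams \cite{Varch}. The isotropy
groups are compared by estimating their orders from both sides. The later
treatments known to us keep these tools: the papers \cite{EG-orb} and
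\cite{EG-enh} quote the steps of that proof, and the non-abelian version
\cite{EG-na} again uses the Varchenko formula, together with the
classification of non-degenerate invertible polynomials.

Here we keep the partition into tori, but divide each torus by the symmetry
group \emph{before} computing anything. On the quotient the polynomial is a
sum of coordinates, so that the Euler characteristic of its level set is
$0$ or $\pm1$ for an elementary reason. The substitution which shows this
also gives generators of the isotropy group, and the dual group can be read
off from them.

For the open torus this description of the quotient is well known: the
monomials map the corresponding part of the Milnor fibre onto a higher
dimensional pair of pants as a Galois covering (see, e.g., \cite{LP},
\cite{Gammage}). We apply this idea to all the coordinate tori at once.
Sections~\ref{groups} and~\ref{zeta} contain what is needed to state the
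theorem. The whole proof is in Section~\ref{main}.

\section{Invertible polynomials and their symmetry groups}\label{groups}
Let $E=(E_{ij})$ be an $n\times n$ matrix of non-negative integers with
$\det E\ne0$. The corresponding \emph{invertible polynomial} and its
\emph{Berglund--H\"ubsch transpose} are
$$
f(x)=\sum_{i=1}^n\prod_{j=1}^n x_j^{E_{ij}},\qquad
\widetilde f(x)=\sum_{i=1}^n\prod_{j=1}^n x_j^{E_{ji}}.
$$
(Arbitrary non-zero coefficients can be removed by a diagonal change of
variables.) Nothing is assumed about their critical points.

\begin{definition}
The \emph{symmetry group} $G_f$ consists of all $\mu\in(\CC^*)^n$ such that
$f(\mu_1x_1,\ldots,\mu_nx_n)=f(x_1,\ldots,x_n)$.
\end{definition}

We write $\ee[z]=\exp(2\pi\sqrt{-1}\,z)$ and apply $\ee$ to (column) vectors
coordinatewise. The monomials of $f$ are distinct, so a symmetry has to
preserve each of them. Therefore, for $\beta\in\CC^n$,
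\begin{equation}\label{group}
\ee[\beta]\in G_f\quad\Longleftrightarrow\quad E\beta\in\ZZ^n.
\end{equation}
Thus the map $\sigma(k)=\ee[E^{-1}k]$ identifies the finite group
$\ZZ^n/E\ZZ^n$ with $G_f$ (cf.\ \cite{Kreuzer}, \cite{Borisov}).
The group of characters of a finite abelian group $G$ is denoted by $G^*$.

\begin{proposition}[\cite{BH2}]
The formula
\begin{equation}\label{pairing}
\langle\lambda,\sigma(k)\rangle=\lambda_1^{k_1}\cdots\lambda_n^{k_n},
\qquad \lambda\in G_{\widetilde f},\ k\in\ZZ^n,
\end{equation}
identifies $G_{\widetilde f}$ with $G_f^*$.
\end{proposition}

\begin{proof}
The right hand side identifies the points $\lambda\in(\CC^*)^n$ with the
characters of $\ZZ^n$. The values of this character on the columns of $E$ are
the values at $\lambda$ of the monomials of $\widetilde f$. Hence it is
trivial on $E\ZZ^n$ if and only if $\lambda\in G_{\widetilde f}$.
\end{proof}

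In other terms $\langle\ee[\alpha],\ee[\beta]\rangle=\ee[\alpha^TE\beta]$,
so this is the identification used in \cite{EG}.

\section{Equivariant zeta functions and Saito duality}\label{zeta}
By $\chi$ we mean the Euler characteristic with compact supports. For complex
algebraic varieties it equals the usual one (see
\cite[Section~4.5]{Fulton}). We use only that it is a topological invariant,
additive for partitions into locally closed subvarieties and multiplicative
for products, with $\chi(\mathrm{pt})=1$ and $\chi(\CC^*)=0$.

Let $G$ be a finite abelian group. The Burnside ring $\Kring{G}$ has a
$\ZZ$-basis formed by the classes $[G/H]$, where $H$ runs through the
subgroups of $G$. Its unit is $1=[G/G]$. The next two definitions are taken
from \cite{EG}.

\begin{definition}
Let $G=G_f$, let $V_f=f^{-1}(1)$ be the Milnor fibre, and let $V_f^{(H)}$ be
the set of its points with isotropy group $H$. The \emph{reduced equivariant
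zeta function} of $f$ is
$$
\widetilde\zeta_f^{\,G}=-1+\sum_{H\subset G}\chi(V_f^{(H)}/G)\,[G/H]
\in\Kring{G}.
$$
\end{definition}

\begin{definition}
For a subgroup $H\subset G$, let $\widetilde H\subset G^*$ be the group of
characters trivial on $H$. The \emph{equivariant Saito duality} is the
additive map $D_G:\Kring{G}\to\Kring{G^*}$ with
$D_G[G/H]=[G^*/\widetilde H]$.
\end{definition}

\section{Duality of the zeta functions of transposed polynomials}\label{main}
Let $G=G_f$ and $G^*=G_{\widetilde f}$.

\begin{theorem}[{\cite[Theorem~1]{EG}}]\label{theo}
For every invertible polynomial $f$ in $n$ variables one has
$$
\widetilde\zeta_{\widetilde f}^{\,G^*}=(-1)^nD_G\,\widetilde\zeta_f^{\,G}.
$$
\end{theorem}

\begin{proof}
For $A\subset I_0=\{1,\ldots,n\}$, let $\overline A=I_0\setminus A$, let
$\CC^A\subset\CC^n$ be the subspace of vectors with zero coordinates outside
$A$, and let $\ZZ^A=\ZZ^n\cap\CC^A$. The space $\CC^n$ is the disjoint union
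of the tori
$$
O_A=\{x\in\CC^n:\ x_j=0\mbox{ if and only if }j\in A\}.
$$
Every point of $O_A$ has the isotropy group $G_A=G\cap\ee[\CC^A]$. Therefore
\begin{equation}\label{sum}
\widetilde\zeta_f^{\,G}=-1+\sum_{A\subset I_0}
\chi\bigl((V_f\cap O_A)/G\bigr)\,[G/G_A].
\end{equation}

\emph{The orbit spaces.}
Fix $A$ and let $B=\{i: E_{ij}\neq0\mbox{ for some }j\in A\}$. This set
numbers the monomials vanishing on $O_A$, and it is the smallest set with
$E\CC^A\subset\CC^B$. Writing $x_j=\ee[\beta_j]$ for $j\notin A$, we identify
$O_A$ with $\CC^n/(\ZZ^n+\CC^A)$. By (\ref{group}), $G$ acts by the
translations from $E^{-1}\ZZ^n\supset\ZZ^n$. Hence the substitution
$\gamma=E\beta$ gives
$$
O_A/G\;\cong\;\CC^n/(\ZZ^n+E\CC^A)\;=\;
\bigl(\CC^{\overline B}/\ZZ^{\overline B}\bigr)\times
\bigl(\CC^B/(\ZZ^B+E\CC^A)\bigr).
$$
The coordinates $y_i=\ee[\gamma_i]$, $i\notin B$, on the first factor are
exactly the monomials of $f$ which do not vanish on $O_A$. The second factor
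is isomorphic to $(\CC^*)^{|B|-|A|}$: the $|A|$-dimensional subspace $E\CC^A$
is spanned by integer vectors, and hence by a part of a basis of $\ZZ^B$.
Thus
\begin{equation}\label{product}
(V_f\cap O_A)/G\;\cong\;P_{n-|B|}\times(\CC^*)^{|B|-|A|},
\end{equation}
where $P_r=\{y\in(\CC^*)^r: y_1+\dots+y_r=1\}$.

The set $P_0$ is empty and $P_1$ is a point. For $r\ge2$, forgetting $y_r$
identifies $P_r$ with $(\CC^*)^{r-1}\setminus P_{r-1}$. So
$\chi(P_r)=(-1)^{r-1}$ for $r\ge1$. By (\ref{product}), the coefficient of a
subset $A\ne I_0$ in (\ref{sum}) is $(-1)^{n-|A|-1}$ if $|B|=|A|$, that is,
if $E\CC^A=\CC^B$, and is zero otherwise. The coefficient of $I_0$ is zero.
We obtain
\begin{equation}\label{formula}
\widetilde\zeta_f^{\,G}=\sum_{(A,B):\ E\CC^A=\CC^B}(-1)^{n-|A|-1}[G/G_A],
\end{equation}
where the pair $(I_0,I_0)$ accounts for the term $-1$ of (\ref{sum}).

\emph{The isotropy groups.}
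The condition $E\CC^A=\CC^B$ means that $|A|=|B|$ and $E_{ij}=0$ for all
$i\in\overline B$, $j\in A$. It is therefore equivalent to
$E^T\CC^{\overline B}=\CC^{\overline A}$. So
$(A,B)\mapsto(\overline B,\overline A)$ is a bijection between the terms of
(\ref{formula}) and those of the same formula for $\widetilde f$. It
multiplies the signs by $(-1)^n$, since $|\overline B|=n-|A|$. For such a
pair, (\ref{group}) gives
$$
G_A=\sigma(\ZZ^n\cap E\CC^A)=\sigma(\ZZ^B),
$$
and then (\ref{pairing}) gives
\begin{equation}\label{dual}
\widetilde{G_A}=\{\lambda\in G^*:\lambda_i=1\mbox{ for all }i\in B\}
=(G^*)_{\overline B}\,.
\end{equation}
Hence $(-1)^nD_G$ sends each term for $f$ to the corresponding term for
$\widetilde f$.
\end{proof}

\begin{remarks}
\textbf{1.} The terms of (\ref{formula}) and the way they are matched are
those of \cite{EG}, and (\ref{dual}) is the statement of Lemma~1 there. The
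difference lies in how they are obtained. In \cite{EG}, the Varchenko formula
decides which tori contribute and expresses $\chi(V_f\cap O_A)$ as a minor of
$E$, up to sign. Two exact sequences and the orders of four symmetry groups
then lead to two opposite inequalities. These prove (\ref{dual}) and show that
$|G/G_A|$ is the same minor, which finally cancels. In the proof above this
minor never appears. Moreover, the open torus and the term $-1$ are matched by
the same rule as all the other terms.

\textbf{2.} As an illustration, let $f=x_1^ax_2^b+x_2^c$ with $a,b,c\ge1$, so
that $\widetilde f=x_1^a+x_1^bx_2^c$. (For $b,c\ge2$ the polynomial $f$ has a
line of critical points.) The pairs in (\ref{formula}) are
$(\emptyset,\emptyset)$, $(\{1\},\{1\})$ and $(I_0,I_0)$. With
$H=\{(\mu,1):\mu^a=1\}$ and $\widetilde H=\{(1,\lambda):\lambda^c=1\}$ one gets
$$
\widetilde\zeta_f^{\,G}=-[G/\{e\}]+[G/H]-1,\qquad
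\widetilde\zeta_{\widetilde f}^{\,G^*}=-1+[G^*/\widetilde H]-[G^*/\{e\}].
$$
\end{remarks}

\section{Cyclic symmetry groups and the classical duality}
We recall from \cite{EG} how one returns to rational functions. The classical
Saito dual of $\varphi(t)=\prod_{m|d}(1-t^m)^{s_m}$ with respect to $d$ is
$\varphi^*(t)=\prod_{m|d}(1-t^{d/m})^{-s_m}$. For a cyclic group $G$ of order
$d$ and for $a=\sum_H s_H[G/H]$, put
$$
Z(a)=\prod_{H\subset G}(1-t^{|G/H|})^{s_H}.
$$
This is the zeta function of a generator of $G$ acting on the virtual $G$-set
$a$. Since $|G^*/\widetilde H|=|H|=d/|G/H|$, one has $Z(D_Ga)=1/Z(a)^*$. Thus
Theorem~\ref{theo} has the following consequence.

\begin{corollary}[{cf.\ \cite[Section~5]{EG}}]
If $G=G_f$ is cyclic of order $d$, then, with the dual taken with respect
to $d$,
$$
Z\bigl(\widetilde\zeta_{\widetilde f}^{\,G^*}\bigr)=
\Bigl(Z\bigl(\widetilde\zeta_f^{\,G}\bigr)^*\Bigr)^{(-1)^{n-1}}.
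$$
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BH2} P.~Berglund, M.~Henningson: Landau--Ginzburg orbifolds, mirror
symmetry and the elliptic genus. Nuclear Phys. B 433 (1995), 311--332.

\bibitem{BH1} P.~Berglund, T.~H\"ubsch: A generalized construction of mirror
manifolds. Nuclear Phys. B 393 (1993), 377--391.

\bibitem{Borisov} L.~A.~Borisov: Berglund--H\"ubsch mirror symmetry via vertex
algebras. arXiv:1007.2633.

\bibitem{EG} W.~Ebeling, S.~M.~Gusein-Zade: Saito duality between Burnside
rings for invertible polynomials. Bull. London Math. Soc. 44 (2012), 814--822;
arXiv:1105.1964.

\bibitem{EG-orb} W.~Ebeling, S.~M.~Gusein-Zade: Orbifold Euler characteristics
for dual invertible polynomials. Moscow Math. J. 12 (2012), 49--54;
arXiv:1107.5542.

\bibitem{EG-enh} W.~Ebeling, S.~M.~Gusein-Zade: Enhanced equivariant Saito
duality. arXiv:1506.05604.

\bibitem{EG-na} W.~Ebeling, S.~M.~Gusein-Zade: A version of the
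Berglund--H\"ubsch--Henningson duality with non-abelian groups.
arXiv:1807.04097.

\bibitem{Fulton} W.~Fulton: Introduction to Toric Varieties. Ann. of Math.
Studies 131, Princeton University Press, Princeton, 1993.

\bibitem{Gammage} B.~Gammage: Mirror symmetry for Berglund--H\"ubsch Milnor
fibers. arXiv:2010.15570.

\bibitem{Kreuzer} M.~Kreuzer: The mirror map for invertible LG models.
Phys. Lett. B 328 (1994), 312--318.

\bibitem{LP} Y.~Lekili, A.~Polishchuk: Homological mirror symmetry for higher
dimensional pairs of pants. arXiv:1811.04264.

\bibitem{Saito} K.~Saito: Duality for regular systems of weights.
Asian J. Math. 2 (1998), 983--1047.

\bibitem{Varch} A.~N.~Varchenko: Zeta-function of monodromy and Newton's
diagram. Invent. Math. 37 (1976), 253--262.

\end{thebibliography}

\end{document}
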